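\documentclass[11pt,reqno]{amsart}
\usepackage[width=150mm,height=220mm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\rmd{\mathrm d}
\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}
\def\bbC{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Gabor Phase Retrieval on Anisotropic Power Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Gabor phase retrieval on $L^2(\mathbb R)$ from the power
lattices $\mathbb Z^\mu v_1+\mathbb Z^\nu v_2$, with arbitrary exponents
$\mu,\nu>0$ and an arbitrary basis $v_1,v_2$ of the plane. We give a
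necessary and sufficient condition for uniqueness whenever
$1/\mu+1/\nu\ne2$. Uniqueness holds precisely when $1/\mu+1/\nu>2$ and
neither exponent is an integer, except for one resonant family, for which
we find the sharp threshold. When $1/\mu+1/\nu=2$ and neither exponent is
an integer, every sufficiently small dilate gives uniqueness. This produces
explicit Cartesian products of finite density that do Gabor phase
retrieval. One quadrant of samples suffices in all cases. For nonresonant
lattices with noninteger exponents, the sampled modulus determines every
entire function of order less than $1/\mu+1/\nu$, and this order is optimal.
For resonant lattices we describe all ambiguous pairs of finite quadratic type.
\end{abstract}

\maketitle

\section{Introduction and main results}

We ask on which power lattices the magnitude of the Gabor transform
determines a signal. For rectangular lattices with a single exponent, the
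answer was found by Chen, Lu and Sun \cite{CLS}. Our main result allows two
independent exponents and an arbitrary generating matrix. It shows that dense
sampling in one direction compensates for sparse sampling in the other, all
the way down to sets of finite density.

Let $\varphi(x)=e^{-\pi x^2}$. The Gabor transform of $f\in L^2(\bbR)$ is
\[
 V_\varphi f(t,\xi)=\int_{\bbR}f(x)\varphi(x-t)e^{-2\pi ix\xi}\,\rmd x .
\]
Write $f\sim g$ if $f=cg$ for a constant $c$ of modulus one. A set
$\Lambda\subset\bbR^2$ \emph{does Gabor phase retrieval} if any two functions
$f,g\in L^2(\bbR)$ with $|V_\varphi f|=|V_\varphi g|$ on $\Lambda$ satisfy $f\sim g$.

No ordinary lattice has this property \cite{AW}. Put
\[
 \bbZ^\nu=\{\pm n^\nu:n=0,1,2,\ldots\}.
\]
Grohs and Liehr \cite{GL} proved that sufficiently dense square-root lattices
$A(\bbZ^{1/2}\times\bbZ^{1/2})$ do have it. Chen, Lu and Sun
\cite[Theorems 1.1 and 1.3]{CLS} then classified the sets
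$a\bbZ^\nu\times b\bbZ^\nu$. These give uniqueness for $\nu<1$ and fail for
$\nu\ge1$, with one exception: they also fail if $\nu=1/2$ and
$(a^2,b^2)=(\kappa p,\kappa q)$ with $\kappa>1$ and coprime positive integers $p,q$.

Let $\mu,\nu>0$, and let $v_1,v_2\in\bbR^2$ have lengths $a,b>0$ and form an
angle $\theta\in(0,\pi)$. We study the power lattice and its positive quadrant,
\[
 \Lambda=\bbZ^\mu v_1+\bbZ^\nu v_2,\qquad
 \Lambda^+=\{m^\mu v_1+n^\nu v_2:m,n\ge1\}.
\]
Set
\[
 \rho=\frac1\mu+\frac1\nu,\qquad \mathcal D=a^{-1/\mu}b^{-1/\nu}.
\]
The number of nodes of $\Lambda^+$ with $am^\mu,bn^\nu\le R$ is asymptotic to
$\mathcal DR^\rho$. We call $\Lambda$ \emph{resonant} if one exponent is $1/2$,
the other is half an odd integer, and $a^2/b^2\in\mathbb Q$. In that case we write
\[
 a^2=\kappa p,\qquad b^2=\kappa q,\qquad p,q\text{ coprime positive integers}.
\]

\begin{theorem}\label{thm:main}
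Suppose that $\rho\ne2$. Then $\Lambda$ does Gabor phase retrieval if and only
if the following three conditions hold:
\begin{enumerate}
\item $\rho>2$;
\item neither $\mu$ nor $\nu$ is an integer;
\item $\Lambda$ is not resonant, or it is resonant and $\kappa\sin\theta\le1$.
\end{enumerate}
Under these conditions $\Lambda^+$ already does Gabor phase retrieval.
\end{theorem}

For $\mu=\nu$ and $\theta=\pi/2$ this is the criterion of \cite{CLS}. Even
then, the assertion about $\Lambda^+$ is new for resonant lattices with
$a,b\ge1$; compare \cite[Remark 5.3]{CLS}. When one exponent is below $1/2$, each
row of samples determines the magnitude on a whole line, and one can appeal to
the theorems on parallel lines of Wellershoff \cite{W} and Liehr \cite{L}.
Theorem~\ref{thm:main} does not need such dense rows. For example,
$a\bbZ^{3/5}\times b\bbZ^{5/2}$ gives uniqueness for all $a,b>0$, although no
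row determines the magnitude on its line and the gaps between the rows tend
to infinity. The theorem also shows that arithmetic matters beyond the
square-root lattices: $a\bbZ^{1/2}\times a\bbZ^{3/2}$ gives uniqueness exactly
when $a\le1$.

At $\rho=2$ the lattice has finite density, and the size of $\mathcal D$ becomes relevant.

\begin{theorem}\label{thm:critical}
Suppose that $\rho=2$. If $\mu$ or $\nu$ is an integer, or if
$\mathcal D<\frac18\sin^2\theta$, then $\Lambda$ does not do Gabor phase
retrieval. If neither exponent is an integer, there is a constant
$C(\mu,\theta)$ such that $\Lambda^+$ does Gabor phase retrieval whenever
$\mathcal D\ge C(\mu,\theta)$.
\end{theorem}

We do not determine the exact threshold for $\mathcal D$. This is the only
part of the classification that remains open.

Every uniqueness lattice in \cite{CLS} has infinite density. By contrast,
Theorem~\ref{thm:critical} shows that
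\[
 \{(am^{3/4},an^{3/2}):m,n\ge1\}
\]
does Gabor phase retrieval for small $a$, and this set has $O(R^2)$ points within
distance $R$ of the origin. No smaller power of $R$ is possible
\cite[Lemma 3.11]{CLS}. Phase-retrieval sets of finite density were first
constructed by Grohs, Liehr and Rathmair \cite{GLR} from three perturbations of
a Liouville set. De Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT} obtained
uniformly discrete ones by a probabilistic construction. For sharp densities with
several windows, see Sun and Zhou \cite{SZ}. Our sets are not uniformly
discrete, but they are Cartesian products given by a formula.

Both theorems follow from results on entire functions. To state them, put
$\omega=e^{i\theta}$ and identify $\bbR^2$ isometrically with $\bbC$ so that
\begin{equation}\label{eq:normal}
 v_1=a,\qquad v_2=b\omega .
\end{equation}

\begin{theorem}\label{thm:order}
Suppose that neither exponent is an integer and that $\Lambda$ is not resonant.
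Let $F,G$ be entire functions with $|F|=|G|$ on $\Lambda^+$. Then $F\sim G$ in
each of the following cases:
\begin{enumerate}
\item $F$ and $G$ have order less than $\rho$;
\item $\mu\ne\nu$ and $|F(z)|+|G(z)|=O\bigl(\exp(c_0\mathcal D|z|^\rho)\bigr)$,
where $c_0>0$ is a constant depending only on $\mu,\nu,\theta$.
\end{enumerate}
\end{theorem}

The order $\rho$ is optimal by Lemma~\ref{lem:negative}. For
$\mu=\nu\in(1/2,1)$, the theorem enlarges the class in \cite[Lemma 5.2]{CLS}
from functions of finite quadratic type, that is, of growth
$O(e^{\tau|z|^2})$, to all functions of order less than $2/\nu$.

On a resonant lattice, consider the chirp
\[
 \chi=e^{P_0},\qquad P_0(z)=-\frac{\pi\bar\omega z^2}{\kappa\sin\theta}.
\]
It is real on $\Lambda$, because $\Im P_0(x+\omega y)=\pi(x^2-y^2)/\kappa$ for
real $x,y$. The next theorem, read together with Lemma~\ref{lem:real}, says that
$\chi$ accounts for every ambiguity.

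\begin{theorem}\label{thm:resonant}
Let $\Lambda$ be resonant, and let $U\not\equiv0$ and $V$ be entire functions of
finite quadratic type. Then $V\overline U$ is real on $\Lambda^+$ if and only if
$V/U=\Psi(\chi)$ for a rational function $\Psi$ with real coefficients.
\end{theorem}

For the full rectangular square-root lattice, \cite[Lemma 4.7]{CLS} identifies
the pairs of the smallest possible growth. Theorem~\ref{thm:resonant} places no
restriction on the type.

Several ideas in the proofs come from earlier work. From \cite{CLS} we take the
reduction to a quotient $Q=V/U$ that is real at the nodes, the subtraction of a
sampled value from $Q$, the chirp counterexample, and the final
Phragm\'en--Lindel\"of argument. Composing reflections in complete lines is the
method of \cite{J,W,L}. The local analysis in \cite{CLS} takes place in disks
that contain many rows and columns but no pole or critical point of $Q$. Such
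disks need not exist when the rows drift apart, so a different argument is required.

In Section~\ref{sec:local} we work in disks which may contain many poles and
critical points, provided that there are far fewer of them than nodes on one
row. Section~\ref{sec:nonres} shows that each row then forces a reflection
identity, up to an explicit phase factor and an error smaller than every power
of $R$. Since $\nu$ is not an integer, a bounded number of these reflections
generate a very short translation. This leaves only constants and powers of
$\chi$, and proves Theorems~\ref{thm:order} and~\ref{thm:critical}.

In Section~\ref{sec:res} we remove the low powers of $\chi$ from $Q$ by a
differential operator. An area estimate for the remainder shows that $Q$ is
a function of $\chi$, which gives Theorems~\ref{thm:resonant}
and~\ref{thm:main}. Section~\ref{sec:other} shows that general Cartesian
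products admit further obstructions, and records the multivariate consequence.

\section{Preliminaries}

We write $D(z,r)$ for the open disk with center $z$ and radius $r$, and put
\[
 f^*(z)=\overline{f(\bar z)},\qquad \Delta_tf(z)=f(z+t)-f(z).
\]

\subsection{The Bargmann transform}

The Fock space $F^2(\bbC)$ consists of the entire functions that are square
integrable against $e^{-\pi|z|^2}$. Its elements are $O(e^{\pi|z|^2/2})$. The
Bargmann transform $\mathcal B$ maps $L^2(\bbR)$ unitarily onto $F^2(\bbC)$, and
\[
 |V_\varphi f(t,\xi)|=2^{-1/4}e^{-\pi|z|^2/2}|\mathcal Bf(z)|,\qquad z=t-i\xi;
\]
see \cite[Chapter 3]{G}. Rotations and the map $F\mapsto F^*$ preserve
$F^2(\bbC)$. We may therefore assume \eqref{eq:normal}, and we may interchange
the roles of $(\mu,v_1)$ and $(\nu,v_2)$. The following is a form of
\cite[Lemmas 3.8 and 3.9]{CLS}.

\begin{lemma}\label{lem:real}
For entire $F,G$, put $U=F+G$ and $V=i(F-G)$. Then
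$\Im(V\overline U)=|F|^2-|G|^2$, and $F\sim G$ if and only if $U,V$ are linearly
dependent over $\bbR$. Hence a set fails to do Gabor phase retrieval exactly when
$V\overline U$ is real on it for some $U,V\in F^2(\bbC)$ independent over $\bbR$.
\end{lemma}

\begin{proof}
The identity follows by expansion. For real $\alpha,\beta$, the relation
$\alpha U+\beta V=0$ is the same as $(\alpha+i\beta)F=-(\alpha-i\beta)G$.
\end{proof}

\subsection{Obstructions to uniqueness}

\begin{lemma}\label{lem:negative}
There is an entire function $Z\not\equiv0$ which vanishes on $\Lambda$ and
satisfies $\log|Z(z)|\le C(1+|z|^\rho)$. Moreover, $\Lambda$ does not do Gabor
phase retrieval in any of the following cases:
\begin{enumerate}
\item $\rho<2$, or $\rho=2$ and $\mathcal D<\frac18\sin^2\theta$;
\item $\mu$ or $\nu$ is an integer;
\item $\Lambda$ is resonant and $\kappa\sin\theta>1$.
\end{enumerate}
\end{lemma}

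\begin{proof}
Since $|x+\omega y|\ge\max\{|x|,|y|\}\sin\theta$, the number $n(t)$ of nonzero
nodes of modulus at most $t$ is at most $(4+o(1))\mathcal D(t/\sin\theta)^\rho$.
For an integer $k>\rho$, put
$Z(z)=z\prod_{\lambda\in\Lambda\setminus\{0\}}(1-z^k/\lambda^k)$. As $r=|z|\to\infty$,
\[
 \log|Z(z)|\le\log r+\int_0^\infty\frac{kr^k\,n(t)}{t(t^k+r^k)}\,\rmd t
 \le\frac{(4\pi+o(1))\mathcal D\,r^\rho}{(\sin\theta)^\rho\sin(\pi\rho/k)} .
\]
In case (1), take $k=4$. Then $Z\in F^2(\bbC)$, and $Z$ has the same samples as
the zero function. In case (2), say with $\nu$ an integer, apply
Lemma~\ref{lem:real} to $U=1$ and $V=e^{\pi z/(b\sin\theta)}$. In case (3), apply
it to $U=e^{-P_0/2}$ and $V=e^{P_0/2}$, which have quadratic type less than $\pi/2$.
\end{proof}

\subsection{Zeros and lower bounds}

We use three classical estimates.

\begin{proposition}\label{prop:factor}
Let $0<s'<s$ and $m\ge1$. Let $g$ be holomorphic with $|g|\le1$ on $D(0,s)$ and
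$\sup_{D(0,s')}|g|\ge e^{-m}$. Then $g=e^h\Pi$ on $D(0,s')$, where $h$ is
holomorphic with $|h|\le Cm$, and $\Pi$ is a monic polynomial of degree at most
$Cm$ with zeros in $D(0,s)$. Here $C$ depends only on $s,s'$.
\end{proposition}

Indeed, Jensen's formula bounds the number of zeros in an intermediate disk by
$Cm$. One divides $g$ by the Blaschke product with these zeros and applies the
Borel--Carath\'eodory inequality to the logarithm of the quotient. Both steps
are centered, by a disk automorphism, at a point where $|g|\ge e^{-2m}$.

\begin{proposition}[Cartan; {\cite[Chapter I, \S7]{Levin}}]\label{prop:cartan}
Let $\Pi$ be a monic polynomial of degree $k$ and let $\varepsilon>0$. Then
$|\Pi|\ge(\varepsilon/(2e))^k$ outside at most $k$ open disks whose radii have sum
at most $\varepsilon$.
\end{proposition}

Two disks whose closures meet lie in one disk whose radius is the sum of their
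radii. We may thus assume that the disks have disjoint closures.

\begin{proposition}[Calder\'on--Zygmund]\label{prop:cz}
There is an absolute constant $C$ such that, for all
$\beta_1,\ldots,\beta_k\in\bbC$ and $r,\lambda>0$, the set of $z$ with
\[
 \Bigl|\sum_{|z-\beta_j|\ge r}(z-\beta_j)^{-2}\Bigr|>\lambda
\]
has area at most $Ck/\lambda$.
\end{proposition}

This is the weak type $(1,1)$ inequality for truncations of the kernel $z^{-2}$
\cite[Chapter II, Theorem 4]{Stein}. It passes from $L^1$ functions to point
masses by Fatou's lemma, on spreading each mass over a small disk.

\section{Local estimates}\label{sec:local}

In this section and the next two, $\mu\le\nu$ and neither exponent is an
integer. The nodes are the points $x_m+\omega y_n$, where $x_m=am^\mu$,
$y_n=bn^\nu$ and $m,n\ge1$. The rows are the lines $\bbR+\omega y_n$.

\subsection{Scales and notation}

For large $R$, put $\sigma=1$ if $\mu<\nu$ and $\sigma=\log^2R$ if $\mu=\nu$. Set
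\[
 M_1=(R/a)^{1/\mu},\quad M_2=(R/b)^{1/\nu},\quad
 L=\frac{\sigma R}{M_2},\quad N=\frac{\sigma M_1}{M_2}.
\]
Then $L/R\to0$, $N/\log R\to\infty$ and $N\le M_1$. We work in the disks
\[
 D_s=D(z_0,sL),\qquad
 z_0\in\Omega_R=\{x+\omega y:R<x<2R,\ 3R<y<4R\},
\]
with $s$ fixed. In these disks the distance between consecutive nodes of a row
is comparable to $L/N$. The distance between consecutive rows is at most $s_0L$,
where $s_0\ge1$ depends only on $\nu$. Finally, $B$ is a parameter with
\begin{equation}\label{eq:B}
 \log R\le B\le\varepsilon_0N .
\end{equation}

Constants $C,c>0$ may change from line to line. They depend only on
$\mu,\nu,\theta$, on the parameters declared fixed, and on the constants in the
hypotheses. They do not depend on $a,b,R,z_0$ or $B$. All statements are asserted
for $\varepsilon_0$ small in terms of these constants and for $R$ large. How
large $R$ must be may also depend on $a,b$. Thus $R^C\le e^{CB}$, and a factor
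$e^{CB}$ is absorbed by a factor $e^{-cN}$.

\begin{definition}\label{def:local}
A polynomial $\Pi(z)=\prod_{j=1}^k\bigl((z-\beta_j)/L\bigr)$ is \emph{admissible} if
$k\le CB$ and all $\beta_j\in D_C$. Let $f,g$ be meromorphic on $D_s$.
\begin{enumerate}
\item We write $f\prec\delta$ if, for some admissible $\Pi$, the function $\Pi f$
is holomorphic and $|\Pi f|\le e^{CB}\delta$ on $D_s$.
\item We write $f\approx g$ if $f-g\prec e^{-cN}$.
\item We call $f$ a \emph{unit} if $f\prec1$ and $1/f\prec1$.
\item We say that $f$ has \emph{exponential form}, with exponent $\ell$, if
$e^{-\ell}f$ is a unit for a complex affine function $\ell$ with $|\ell'|\le CBR/L^2$.
\end{enumerate}
\end{definition}

Admissible polynomials are bounded by $e^{CB}$ on $D_s$. Hence relations
$f\prec\delta$ may be added and multiplied. Products and quotients of functions of
exponential form have exponential form, and such functions have at most $CB$
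zeros and poles. We use the same notation on translates of $D_s$.

\begin{lemma}\label{lem:calculus}
Fix $0<s'<s$ and $\varepsilon>0$.
\begin{enumerate}
\item Let $f\prec\delta$ on $D_s$. Then $f'\prec\delta$ on $D_{s'}$. Also,
$|f|\le e^{CB}\delta$ on $D_s$ outside at most $CB$ \emph{exceptional disks}, which
have disjoint closures and total radius at most $\varepsilon L$. If $f$ is
holomorphic, the bound holds throughout $D_{s'}$.
\item Let $f\prec1$ on $D_s$. Suppose that $f$ has at least $cN$ zeros in $D_{s'}$,
or that $|f|\le e^{-cN}$ on a subset of $D_{s'}$ of area $L^2$. Then $f\approx0$ on $D_{s'}$.
\item Let $f\prec1$ on $D_s$. Suppose that $\sum_{j=0}^kg_jf^{(j)}$ is a unit on
$D_{s'}$, where $k$ is fixed and $g_j\prec1$. Then $f=e^h\Pi_1/\Pi_2$ on $D_{s'}$,
with $h$ holomorphic, $|h|\le CB$, and $\Pi_1,\Pi_2$ admissible. In particular,
$f$ is a unit there.
\end{enumerate}
\end{lemma}

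\begin{proof}
The first assertion of (1) follows from $\Pi^2f'=\Pi(\Pi f)'-\Pi'\Pi f$ and
Cauchy's estimate. The second is Proposition~\ref{prop:cartan} in the variable
$(z-z_0)/L$. For the third, take $\varepsilon$ small and use the maximum principle
on a circle that surrounds $D_{s'}$ and misses the exceptional disks.

For (2) and (3) we may assume $f\not\equiv0$. Choose $C$ so that
$g=e^{-CB}\Pi f$ satisfies $|g|\le1/e$, and write $\sup_{D_{s'}}|g|=e^{-m}$. Then
$f\prec e^{-m}$ on $D_{s'}$. By Propositions~\ref{prop:factor}
and~\ref{prop:cartan}, $g$ has at most $Cm$ zeros in $D_{s'}$, and $|g|\ge e^{-Cm}$
there outside a set of area $L^2/2$. Either hypothesis in (2) therefore gives
$m\ge cN$. In (3), part (1) gives $1\prec e^{-m}$ on $D_{s'/2}$, so $m\le CB$.
Proposition~\ref{prop:factor} now yields the factorization.
\end{proof}

The exceptional disks cover at most $C_0\varepsilon N+CB$ nodes of a row, where
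$C_0$ depends only on $\mu$. We always take $\varepsilon$ small. Consequently,
\begin{equation}\label{eq:nodes}
 \parbox{0.8\textwidth}{every segment of length $L$ of a row in $D_s$ contains a node
 outside the exceptional disks and outside any prescribed set of $CB$ nodes.}
\end{equation}
Each disk of radius $2s_0L$ in $D_s$ contains such a segment.

\subsection{Exponential form and primitives}

\begin{lemma}\label{lem:good}
Fix $s,\varepsilon>0$. Let $F\not\equiv0$ be entire, and suppose that
$\log|F|\le d$ on $D(0,8R)$, where $\log R\le d\le CBR^2/L^2$. If $R$ is large in
terms of $F$, then $F$ has exponential form on $D_s$ for all $z_0\in\Omega_R$
outside a set of area $\varepsilon R^2$. The constants do not otherwise depend on $F$.
\end{lemma}

\begin{proof}
For large $R$ we have $\sup_{D(0,7R)}|F|\ge e^{-d}$. Apply
Proposition~\ref{prop:factor} to $e^{-d}F(Rz)$. It gives
$F=e^h\prod_{j=1}^k(z-\beta_j)$ on $D(0,13R/2)$, with
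\[
 k\le Cd,\qquad |h'|\le Cd/R,\qquad |h''|\le Cd/R^2 .
\]
Put $r=2sL$. For $z_0\in\Omega_R$ outside a set of area $\varepsilon R^2$,
\[
 \sum_j\frac1{|z_0-\beta_j|}\le\frac{Cd}R,\qquad
 \sum_j\frac{r^3}{(r+|z_0-\beta_j|)^3}\le\frac{Cdr^2}{R^2},
\]
\[
 \Bigl|\sum_{|z_0-\beta_j|\ge r}\frac1{(z_0-\beta_j)^2}\Bigr|\le\frac{Cd}{R^2}.
\]
The first two bounds follow by integration over $\Omega_R$ and Chebyshev's
inequality. The third is Proposition~\ref{prop:cz}.

By the second bound, at most $CB$ of the $\beta_j$ lie in $D(z_0,r)$. They define
an admissible polynomial $\Pi$. For each of the others and $z\in D_s$,
\[
 \log\frac{z-\beta_j}{z_0-\beta_j}
 =\frac{z-z_0}{z_0-\beta_j}-\frac{(z-z_0)^2}{2(z_0-\beta_j)^2}
 +O\Bigl(\frac{r^3}{|z_0-\beta_j|^3}\Bigr).
\]
Summing and expanding $h$ at $z_0$, we get $F=\Pi e^{\ell+O(B)}$ on $D_s$, with
$\ell$ affine and $|\ell'|\le Cd/R\le CBR/L^2$.
\end{proof}

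The next lemma integrates a bound with an exponential weight. The constant of
integration is a value at a node, so in applications it can be taken real.

\begin{lemma}\label{lem:primitive}
Fix $s\ge s_0$. Let $\ell$ be any complex affine function, and let $f$ be
meromorphic with $e^{-\ell}f'\prec1$ on $D_{10s}$. Then there is a node
$z_1\in D_{10s}$, not a pole of $f$, such that
\[
 e^{-\ell}\bigl(f-f(z_1)\bigr)\prec1\quad\text{on }D_s .
\]
The node can be chosen outside any prescribed set of $CB$ nodes.
\end{lemma}

\begin{proof}
Use a coordinate $\zeta=e^{i\phi}(z-z_0)/L$ in which $\Re\ell$ is a nondecreasing
function of $\Re\zeta$. Take the exceptional disks of $e^{-\ell}f'$ with
$\varepsilon\le1/10$. Choose $r\in(s,s+1)$ so that the lines $\Re\zeta=\pm r$ and
$\Im\zeta=\pm r$ miss them. By \eqref{eq:nodes}, there is a node $z_1$ outside these
disks and the prescribed set whose coordinate satisfies $|\zeta_1+5s|<2s$. In
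particular, $\Re\zeta_1<-r-1$.

Let $\zeta$ lie on the boundary of the square $|\Re\zeta|,|\Im\zeta|\le r$. Join it
to $\zeta_1$ as follows. If necessary, first move along a vertical side to one of
the lines $\Im\zeta=\pm r$. Follow this line to the left until the real part is
$\Re\zeta_1$. Then move vertically to $\zeta_1$, going around each exceptional disk
along its boundary. The path stays in $D_{10s}$ and has length at most $CL$ in the
variable $z$. On it, $\Re\ell$ never exceeds its initial value. Integrating $f'$ gives
\[
 |f-f(z_1)|\le e^{CB}|e^\ell|
\]
on the boundary of the square. The admissible polynomial $\Pi$ that removes the
poles of $f'$ also removes those of $f$. The maximum principle for
$\Pi e^{-\ell}(f-f(z_1))$ completes the proof.
\end{proof}

\section{Nonresonant lattices}\label{sec:nonres}

We first determine the local shape of a function that is real at the nodes. This
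step applies to resonant lattices as well.

Let $\mathcal R$ be the set of $R$ with the following property: for every integer
$k$ with $|k|\le R^5$, the number $kb^2/a^2$ is an integer or has distance at least
$R^{-6}$ from $\bbZ$. If $b^2/a^2$ is rational, $\mathcal R$ contains all large $R$.
Otherwise let $q_j$ be the denominators of its convergents. For $0<|k|<q_j$, the
distance in question exceeds $1/(2q_j)$ \cite{K}. Hence
$(q_j-1)^{1/5}\in\mathcal R$ for large $j$, and $\mathcal R$ is always unbounded.

\begin{lemma}\label{lem:rigid}
There is $s\ge s_0+3$, depending only on $\mu,\nu,\theta$, with the following
property. Let $R\in\mathcal R$. Suppose that $E$ has exponential form on $D_s$ and is
real at all but $CB$ nodes of $D_s$. Then, for some constant $\gamma\ne0$,
\[
 \begin{aligned}
 E/\gamma&\approx1\quad\text{on }D_3&&\text{if $\Lambda$ is not resonant},\\
 E/(\gamma\chi^k)&\approx1\quad\text{on }D_3&&\text{if $\Lambda$ is resonant},
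 \end{aligned}
\]
where $k$ is an integer with $|k|\le R^5$.
\end{lemma}

\begin{proof}
Fix an integer $K>2+4\nu/\mu$, so that
\begin{equation}\label{eq:K}
 M_1^4M_2^{2-K}\longrightarrow0 .
\end{equation}
Write $z_0=x_*+\omega y_*$, and let $n_0$ be the first index with $y_{n_0}\ge y_*$.
Then $n_0$ is comparable to $M_2$. Put
\[
 Y_j=y_{n_0+j},\qquad t_j=Y_j-Y_0,\qquad 0\le j\le K+1 .
\]
The differences $t_{j+1}-t_j$ are comparable to $R/M_2\le L$.

We shall reduce the disk finitely many times, by amounts depending only on
$\mu,\nu,\theta$. Take $s$ so large that the last disk still contains $D_{s_0+3}$ and
a segment of length $L$ of each row $\bbR+\omega Y_j$. Let $\ell$ be the exponent of
$E$, and put $A=E'/E$. We have $A\prec1$, since
\begin{equation}\label{eq:slope}
 |\ell'|\le CBR/L^2\le CM_1M_2^2/R .
\end{equation}

\textit{Step 1.} We derive a reflection identity for each row. Let
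$I(x)=(x/a)^{1/\mu}$, so that $I(x_m)=m$. For complex $x$ with $|x-x_*|\le CL$,
\[
 I'(x)=(1+o(1))I'(x_*),\qquad |I''(x)|\le CI'(x_*)/R .
\]
Put $\lambda=2\Im\ell'$. Let $k_0$ be an integer nearest to
$\lambda/(2\pi I'(x_*))$, and set $\lambda_1=\lambda-2\pi k_0I'(x_*)$. Then
\[
 |\lambda_1|\le\pi I'(x_*),\qquad |k_0|I'(x_*)\le|\lambda|,\qquad
 |k_0I''|L^2\le CB .
\]
It follows that
\[
 \psi_j(x):=\frac{E(x+\omega Y_j)}{E^*(x+\bar\omega Y_j)}\,e^{-2\pi ik_0I(x)}
 =e^{i\lambda_1(x-x_*)}w_j(x),
\]
where $w_j$ is a unit on a disk about $x_*$ and has modulus one on the real axis. By
the factorization in Lemma~\ref{lem:calculus}(3), the total variation of
$\arg w_j$ on $[x_*-L,x_*+L]$ is at most $CB$. Indeed, real linear factors cancel,
each other linear factor contributes at most $\pi$, and $|h'|\le CB/L$.

We have $\psi_j(x_m)=1$ for all but $CB$ of the points $x_m$ in this interval. If
$\psi_j(x_m)=\psi_j(x_{m+1})=1$, the increment of $\arg w_j$ between the two points is
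congruent modulo $2\pi$ to $-\lambda_1(x_{m+1}-x_m)$. The latter number has modulus at
most $4\pi/3$. The increment thus has modulus at least
$\frac12|\lambda_1|(x_{m+1}-x_m)$. There are at least $cN$ such pairs, and summing over
them gives $|\lambda_1|L\le CB$.

Hence $\psi_j$ is itself a unit. As $\psi_j-1$ has at least $cN$ zeros,
Lemma~\ref{lem:calculus}(2) gives $\psi_j\approx1$. Therefore
$\psi_j'/\psi_j\approx0$, that is,
\begin{equation}\label{eq:reflection}
 A(x+\omega Y_j)-A^*(x+\bar\omega Y_j)\approx2\pi ik_0I'(x).
\end{equation}
Note that $k_0$ does not depend on $j$.

\textit{Step 2.} We show that $k_0=0$ or $\mu\in\{1/2,1/3\}$. Put
$\eta=\omega-\bar\omega$ and $g(z)=2\pi ik_0I'(z-\omega Y_0)$. Evaluate
\eqref{eq:reflection} at $x=z-\omega Y_0-\bar\omega t_j$, and subtract the same
relation for $j=0$. The terms containing $A^*$ cancel, leaving
\begin{equation}\label{eq:shift}
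 \Delta_{\eta t_j}A\approx\Delta_{-\bar\omega t_j}g .
\end{equation}
Difference operators commute, so
\[
 S:=\bigl(\Delta_{\eta t_1}\Delta_{-\bar\omega t_2}
        -\Delta_{\eta t_2}\Delta_{-\bar\omega t_1}\bigr)g\approx0 .
\]
Since $S$ is holomorphic, $|S(z_0)|\le e^{-cN}$.

Suppose that $k_0\ne0$ and $1/\mu\notin\{1,2,3\}$. Then $|g'''(z_0)|\ge R^{-C}$, and
$|g^{(4)}|\le C|g'''(z_0)|/R$ on our disks. The Taylor expansion
\[
 \Delta_u\Delta_vg=uv\Bigl(g''+\frac{u+v}2\,g'''
       +O\bigl((|u|+|v|)^2\max|g^{(4)}|\bigr)\Bigr)
\]
gives
\[
 S(z_0)=\tfrac12\eta\,t_1t_2(t_2-t_1)\,g'''(z_0)(1+o(1)).
\]
Thus $|S(z_0)|\ge R^{-C}$, a contradiction. Since $\mu\ne1$, the claim follows.
In particular, $g$ is a polynomial of degree at most two.

\textit{Step 3.} We show that $E$ is close to the exponential of a polynomial.
Differentiating \eqref{eq:shift} twice gives $\Delta_{\eta t_j}A''\approx0$. Let
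\[
 t=\sum_{j=0}^K(-1)^{K-j}\binom Kj t_j .
\]
This is a sum of $2^K$ terms $\pm t_j$, so $\Delta_{\eta t}A''\approx0$ by
telescoping. It is also the $K$th difference of $bn^\nu$ at $n_0$. Because $\nu$ is not
an integer, $|t|$ is comparable to $RM_2^{-K}$. By \eqref{eq:K},
\[
 R^{-C}\le|t|\le L/N^4 .
\]

We claim that $f=A'''$ satisfies $f\approx0$. Define $m$ as in the proof of
Lemma~\ref{lem:calculus}. The claim is clear if $m\ge N$. Otherwise,
Proposition~\ref{prop:factor} gives $f=e^h\Pi_1/\Pi_2$, where $|h|$ and the degrees
of the polynomials are at most $CN$. Remove from $D_1$ the disks of radius $2L/N$
about the zeros of $\Pi_1\Pi_2$. Their total area is at most $CL^2/N$. For each
remaining point $z$, we have $|f'/f|\le CN^2/L$ on $D(z,L/N)$, and hence
\[
 \Delta_{\eta t}A''(z)=\int_z^{z+\eta t}f(\zeta)\,\rmd\zeta=(1+o(1))\,\eta tf(z).
\]
By Lemma~\ref{lem:calculus}(1), $|f|\le e^{-cN}$ on at least half of $D_1$.
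Lemma~\ref{lem:calculus}(2) now proves the claim.

Apply Lemma~\ref{lem:primitive} three times, with constant exponents $-cN$. We get
$A\approx P'$ for a polynomial $P$ of degree at most three. Integrate $A-P'$ along a
circle about $z_0$ which is close to the boundary of the current disk and misses the
exceptional disks. After adjusting the constant term of $P$, we have
$Ee^{-P}=1+O(e^{-cN})$ on this circle. Remove the poles of $E$ with an admissible
polynomial and use the maximum principle. This yields
\begin{equation}\label{eq:EP}
 Ee^{-P}\approx1 .
\end{equation}
Since $e^{-\ell}E$ is a unit, $|\Re(P-\ell)|\le CB$ outside exceptional disks, and so
on a smaller disk by the maximum principle. Therefore $|P'(z_0)-\ell'|\le CB/L$, and
\eqref{eq:slope} gives
\begin{equation}\label{eq:Pprime}
 |P'(z_0)|\le CM_1M_2^2/R .
\end{equation}

\textit{Step 4.} We determine the form of $P$. Call a polynomial of bounded degree
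negligible if its coefficients are $O(e^{-cN})$. A polynomial of bounded degree that
is $\approx0$ is negligible, since passing from values on our disks to coefficients
costs only a power of $R$. Adding a negligible polynomial to $P$ preserves
\eqref{eq:EP} and \eqref{eq:Pprime}.

Put $u(x,y)=\pi^{-1}\Im P(x+\omega y)$ for real $x,y$. By \eqref{eq:reflection}, the
polynomials $u_x(x,Y_j)-k_0I'(x)$ are negligible. As $u_x$ has degree at most two in
$y$, interpolation at $Y_0,Y_1,Y_2$ shows that
\[
 u_x(x,y)-k_0I'(x)\quad\text{is negligible.}
\]
In particular, $\pi u_{xy}=\Im(\omega P''(x+\omega y))$ is negligible. Its linear
coefficients are $\Im(\omega P''')$ and $\Im(\omega^2P''')$, so $P'''$ is negligible.
Then so is $k_0I'''$. Hence $k_0=0$ or $\mu=1/2$, and in both cases
$k_0I(x)=k_0x^2/a^2$. Up to negligible errors, we now have
\[
 \Im(\omega P'')=0,\qquad \Im P''=2\pi k_0/a^2,\qquad \Im P'(0)=0 .
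\]
We may therefore assume that, for some real $\alpha$ and $\alpha_0$,
\begin{equation}\label{eq:P}
 \begin{aligned}
 P(z)&=-\frac{\pi k_0\bar\omega z^2}{a^2\sin\theta}+\frac{\pi\alpha z}{\sin\theta}+P(0),\\
 u(x,y)&=\frac{k_0}{a^2}(x^2-y^2)+\alpha y+\alpha_0 .
 \end{aligned}
\end{equation}

\textit{Step 5.} Finally we compare the rows. Put $\alpha_2=-k_0Y_0^2/a^2$,
$\alpha_1=\alpha Y_0$, and
\[
 \phi(n)=\alpha_2(n/n_0)^{2\nu}+\alpha_1(n/n_0)^\nu+\alpha_0 ,
\]
so that $u(x_m,y_n)=k_0m+\phi(n)$. By \eqref{eq:nodes} and \eqref{eq:EP}, each of our
rows contains a node at which $E$ is real and $|Ee^{-P}-1|\le e^{-cN}$. Hence
\begin{equation}\label{eq:integer}
 \operatorname{dist}(\phi(n_0+j),\bbZ)\le e^{-cN},\qquad 0\le j\le K+1 .
\end{equation}
The bounds on $u_x$ and $u_y$ from \eqref{eq:Pprime} give
$|\alpha_1|+|\alpha_2|\le CM_1M_2^2$. By \eqref{eq:K}, the differences of $\phi$ of
orders $K$ and $K+1$ at $n_0$ tend to zero. By \eqref{eq:integer}, they are then
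$O(e^{-cN})$. With $(x)_r=x(x-1)\cdots(x-r+1)$, this says that
\begin{equation}\label{eq:system}
 (2\nu)_r(1+o(1))\alpha_2+(\nu)_r(1+o(1))\alpha_1=O(e^{-cN}),\qquad r=K,K+1 .
\end{equation}

If $2\nu$ is not an integer, the determinant of this system tends to
$-\nu(2\nu)_K(\nu)_K\ne0$. Then $\alpha_2=O(e^{-cN})$, which forces $k_0=0$. Thus either
$k_0=0$, or $\mu=1/2$ and $2\nu$ is an odd integer less than $K$. In both cases the
first term of \eqref{eq:system} vanishes. Since $(\nu)_K\ne0$, the number $\alpha$ is
negligible, and we may take $\alpha=0$. If $k_0=0$, then $P$ is constant and we are done.

Suppose that $k_0\ne0$. Then $\phi$ is a polynomial of degree less than $K$, and
\[
 \phi(n)=\sum_{r=0}^K\binom{n-n_0}r\Delta_1^r\phi(n_0).
\]
For $n=0,1$, the binomial coefficients are integers of modulus at most $R^C$. By
\eqref{eq:integer}, the number $\phi(0)-\phi(1)=k_0b^2/a^2$ is within $e^{-cN}$ of an
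integer. Also $|k_0|M_1\le|\alpha_2|$, so $|k_0|\le CM_2^2\le R^5$. Since
$R\in\mathcal R$, we conclude that $k_0b^2/a^2\in\bbZ$. Hence $\Lambda$ is resonant and
$k_0=kp$ for an integer $k$. Now \eqref{eq:P} reads $P=kP_0+P(0)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Define $U,V$ as in Lemma~\ref{lem:real}. We may assume that $U\not\equiv0$. Put $Q=V/U$
and $W=UV'-U'V$. By Cauchy's estimate, $\log|U|$ and $\log|W|$ are at most $d$ on
$D(0,8R)$ for large $R$. Here $d=R^{\rho'}$ with some $\rho'\in(0,\rho)$ in case (1),
and $d=3c_0\mathcal D(8R)^\rho$ in case (2). Take $B=dL^2/R^2+\log R$. Then
\[
 \frac BN=\frac{\sigma d}{\mathcal DR^\rho}+o(1).
\]
This tends to $0$ in case (1) and to $3\cdot8^\rho c_0$ in case (2). Thus \eqref{eq:B}
holds if $c_0$ is small in terms of $\mu,\nu,\theta$.

Suppose that $W\not\equiv0$. Let $s$ be as in Lemma~\ref{lem:rigid}, and let
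$R\in\mathcal R$ be large. Lemma~\ref{lem:good} provides $z_0$ such that $U$ and $W$ have
exponential form on $D_{20s}$. So does $Q'=W/U^2$, with some exponent $\ell$. The function
$Q$ is real at every node where $U\ne0$, and hence at all but $CB$ nodes of this disk.
By Lemma~\ref{lem:primitive}, there is a real number $c_1$ such that $E=Q-c_1$ satisfies
$f:=e^{-\ell}E\prec1$ on $D_{2s}$. Since $f'+\ell'f=e^{-\ell}Q'$ is a unit,
Lemma~\ref{lem:calculus}(3) shows that $E$ has exponential form on $D_s$.

Lemma~\ref{lem:rigid} gives $E/\gamma\approx1$. Therefore $|E'/E|\le e^{-cN}$ on $D_1$
outside exceptional disks. But $E'/E=e^{-\ell}Q'/f$ is a unit, so its modulus is at least
$e^{-CB}$ outside exceptional disks. This contradiction proves that $W\equiv0$.

Thus $Q$ is constant. By Lemma~\ref{lem:good} and \eqref{eq:nodes}, $U$ is nonzero at
some node, so the constant is real. Lemma~\ref{lem:real} gives $F\sim G$.
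\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
The negative assertions are in Lemma~\ref{lem:negative}. Suppose that $\rho=2$ and neither
exponent is an integer. Then $\mu\ne\nu$, and both exponents exceed $1/2$, so $\Lambda$ is
not resonant. Theorem~\ref{thm:order}(2) applies to all Fock functions once
$c_0\mathcal D\ge\pi/2$.
\end{proof}

\section{Resonant lattices}\label{sec:res}

Let $\Lambda$ be resonant, with $\mu=1/2$. Suppose that $U\not\equiv0$ and $V$ are entire,
that $|U|+|V|=O(e^{\tau|z|^2})$ with $\tau>0$, and that $V\overline U$ is real on
$\Lambda^+$. Put $Q=V/U$. Now $N=RL/a^2$. We take $B=L^2+\log R$, so that $B/N\to0$. For
this reason the constants $C,c$ may, in this section, depend on all the fixed data,
including the integer $J$ below.

Put $\beta=2i\omega\kappa\sin\theta$. For large $|z|$, let
\[
 \tilde z=z\sqrt{1+\beta/z^2}=z+O(1/|z|).
\]
Then $P_0(\tilde z)=P_0(z)-2\pi i$, so $\chi(\tilde z)=\chi(z)$. Our aim is to prove that
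$Q(\tilde z)=Q(z)$. For an integer $J\ge1$, define
\[
 \vartheta=\frac1{P_0'(z)}\frac{\rmd}{\rmd z},\qquad
 T_J=\prod_{|j|\le J}(\vartheta-j),\qquad Q_J=T_JQ .
\]
Since $\vartheta\chi^j=j\chi^j$, the kernel of $T_J$ is spanned by the powers $\chi^j$ with
$|j|\le J$. By differentiation and Cauchy's estimate,
\begin{equation}\label{eq:QJ}
 Q_J=F_J/G_J,\qquad G_J=z^{4J+2}U^{2J+2},\qquad
 |F_J|+|G_J|=O\bigl(e^{(2J+3)\tau|z|^2}\bigr),
\end{equation}
with $F_J$ entire.

\begin{lemma}\label{lem:remainder}
Fix $J$ and suppose that $Q_J\not\equiv0$. For all large $R$, the inequalities
\begin{equation}\label{eq:remainder}
 |Q(\tilde z)-Q(z)|\le|Q_J(z)|,\qquad
 \Bigl|\frac{Q_J'(z)}{Q_J(z)}\Bigr|\ge\frac{JR}\kappa
\end{equation}
hold on a subset of $D(0,7R)$ of area at least $\frac14R^2\sin\theta$.
\end{lemma}

\begin{proof}
The area of $\Omega_R$ is $R^2\sin\theta$. By Lemma~\ref{lem:good}, for $z_0$ in at least
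half of $\Omega_R$, the functions $U,F_J,G_J$ have exponential form on $D_s$. Here $s$ is
fixed so large, in terms of $J$, that Lemma~\ref{lem:rigid} still applies after the
finitely many reductions below. Fix such a $z_0$, and let $\ell$ be the exponent of $Q_J$.
Since $L^2\le B$, the function $\chi$ also has exponential form. Its exponent $\ell_0$ is
the affine Taylor polynomial of $P_0$ at $z_0$.

\textit{Step 1.} We integrate the equation $T_JQ=Q_J$. Suppose that
$e^{-\ell}(\vartheta-j)f\prec1$. We have
$(\chi^{-j}f)'=P_0'\chi^{-j}(\vartheta-j)f$. Lemma~\ref{lem:primitive}, with the exponent
$\ell-j\ell_0$, gives a constant $c'$ such that $e^{-\ell}(f-c'\chi^j)\prec1$. Every other
factor of $T_J$ multiplies $\chi^j$ by a nonzero constant. We can therefore remove the
factors of $T_J$ one at a time. This produces complex numbers $c_j$ with
\begin{equation}\label{eq:Laurent}
 e^{-\ell}\Bigl(Q-\sum_{|j|\le J}c_j\chi^j\Bigr)\prec1 .
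\end{equation}

\textit{Step 2.} We make the coefficients real. Put $\gamma_j=\Im c_j$. At a node where
$U\ne0$, both $Q$ and $\chi$ are real. If the node also lies outside the exceptional disks
of \eqref{eq:Laurent}, then
\[
 \Bigl|\sum_j\gamma_j\chi^j\Bigr|\le e^{CB}|e^\ell| .
\]
On our disks $x\cos\theta+y\ge R/2$, and
\begin{equation}\label{eq:monotone}
 \frac{\partial}{\partial x}\log|\chi(x+\omega y)|
 =-\frac{2\pi(x\cos\theta+y)}{\kappa\sin\theta}.
\end{equation}
The spacing on a row is comparable to $1/R$. Thus $\log|\chi|$ decreases by at least $c$
from each node to the next. With at most $C$ exceptions on each row, the moduli of any two
nonzero terms $\gamma_j\chi^j$ therefore differ by a factor of at least three. The sum then
has at least half the modulus of its largest term.

By \eqref{eq:nodes}, every disk of radius $2s_0L$ in the current disk contains a node at which
\[
 \log|\gamma_j|+\Re(j\ell_0-\ell)\le CB\qquad\text{whenever }\gamma_j\ne0 .
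\]
The left side is a real affine function. The inequality thus holds everywhere once the
radius is reduced by $4s_0L$. This means that $e^{-\ell}\gamma_j\chi^j\prec1$. Consequently
\[
 E=Q-\sum_{|j|\le J}(\Re c_j)\chi^j
\]
satisfies $e^{-\ell}E\prec1$, and it is real at all but $CB$ nodes. Since $T_JE=Q_J$,
Lemma~\ref{lem:calculus}(3) shows that $E$ has exponential form with exponent $\ell$.

\textit{Step 3.} By Lemma~\ref{lem:rigid}, on $D_2$ we have
\[
 E=\gamma\chi^k(1+h_1),\qquad
 Q_J=\gamma\chi^k\Bigl(\prod_{|j|\le J}(k-j)+h_2\Bigr),
\]
where $h_1\approx0$ and $h_2=\prod_{|j|\le J}(\vartheta+k-j)h_1\approx0$. As $Q_J/E$ is a
unit, the integer $\prod(k-j)$ cannot vanish. Hence $|k|\ge J+1$.

Let $z\in D_1$. Then $\tilde z\in D_2$, because $RL\to\infty$. Suppose that $z$ and
$\tilde z$ both lie outside the exceptional disks of $h_1,h_2,h_2'$. Then
\[
 |Q(\tilde z)-Q(z)|=|\gamma\chi(z)^k|\,|h_1(\tilde z)-h_1(z)|\le|Q_J(z)|,\qquad
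 \frac{Q_J'(z)}{Q_J(z)}=kP_0'(z)+O(e^{-cN}).
\]
Since $|z|\ge2R\sin\theta$, we have $|P_0'(z)|\ge4\pi R/\kappa$, and \eqref{eq:remainder}
follows. The map $z\mapsto\tilde z$ has derivative $1+o(1)$, so these points fill at least
half of $D(z_0,L)$. Integration over the chosen centers $z_0$ and Fubini's theorem give the
area bound.
\end{proof}

The logarithmic derivative in \eqref{eq:remainder} has energy at least of order $J^2R^4$.
We compare this with the number of times $Q_J$ covers each value, which is only of order
$JR^2$. The comparison is a form of the classical length--area method.

\begin{proof}[Proof of Theorem~\ref{thm:resonant}]
If $V/U=\Psi(\chi)$ with $\Psi$ real, then $V\overline U=\Psi(\chi)|U|^2$ is real at every
node where $U\ne0$. It vanishes at the other nodes. We turn to the converse.

\textit{Step 1.} Put $H(z,w)=U(z)V(w)-V(z)U(w)$. We claim that $H$ vanishes on the conic
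$w^2=z^2+\beta$. Suppose that it does not. The conic is a connected Riemann surface, so $H$
vanishes on no open part of it. In particular $Q(\tilde z)\not\equiv Q(z)$, and hence
$Q_J\not\equiv0$ for every $J$.

The product $\Phi(z)=H(z,w)H(z,-w)$, where $w^2=z^2+\beta$, is even in $w$. It is therefore
an entire function of $z$. It has finite quadratic type and is not identically zero. Moreover,
\[
 Q(\tilde z)-Q(z)=\frac{\Phi(z)}{H(z,-\tilde z)U(z)U(\tilde z)} .
\]
Apply Propositions~\ref{prop:factor} and~\ref{prop:cartan} to $\Phi$ at scale $R$. They give
a constant $M$, independent of $J$ and $R$, such that $|Q(\tilde z)-Q(z)|\ge e^{-MR^2}$ on
$D(0,7R)$ outside a set of area $\frac1{16}R^2\sin\theta$.

Let $m(r,f)$ be the mean of $\log^+|f|$ on $|z|=r$. As $Q$ has finite order, the lemma on the
logarithmic derivative gives $m(r,Q^{(j)}/Q)=O(\log r)$ for each $j$
\cite[Chapters 2 and 3]{H}. Hence, for fixed $J$,
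\[
 m(r,Q_J)\le m(r,Q)+O(\log r)\le\tau r^2+O(\log r).
\]
Integrate in $r$ and use Chebyshev's inequality. After enlarging $M$, still independently of
$J$, we have $|Q_J|\le e^{MR^2}$ on $D(0,7R)$ outside a set of area
$\frac1{16}R^2\sin\theta$. Here and below, $R$ is large in terms of $J$.

By Lemma~\ref{lem:remainder}, there is thus a set $X\subset D(0,7R)$ of area at least
$\frac18R^2\sin\theta$ on which
\[
 \bigl|\log|Q_J|\bigr|\le MR^2,\qquad |Q_J'/Q_J|\ge JR/\kappa .
\]
In particular $Q_J$ is not constant, so $F_J$ and $G_J$ are linearly independent. The supremum
of $|F_J-wG_J|/(1+|w|)$ on the unit disk is then bounded below, uniformly in $w\in\bbC$. By
\eqref{eq:QJ} and Proposition~\ref{prop:factor}, $Q_J$ takes each value at most $M'JR^2$ times
in $D(0,7R)$, where $M'$ depends only on $\tau$. The change of variables $w=Q_J(z)$ yields
\[
 \frac{\sin\theta}{8\kappa^2}J^2R^4
 \le\int_X\Bigl|\frac{Q_J'}{Q_J}\Bigr|^2\rmd A
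 \le M'JR^2\int_{|\log|w||\le MR^2}\frac{\rmd A(w)}{|w|^2}
 =4\pi MM'JR^4 ,
\]
where $\rmd A$ is area measure. This is false for large $J$, and the claim is proved.

\textit{Step 2.} We now have $Q(w)=Q(z)$ on the conic. Replacing $w$ by $-w$ shows that $Q$ is
even. As a function of $z^2$, it has period $\beta$. Hence $Q=\Psi(\chi)$, with $\Psi$
meromorphic on $\bbC\setminus\{0\}$.

The function $\chi$ takes each nonzero value at $(4/|\beta|+o(1))r^2$ points of $D(0,r)$. If
$Q$ is not constant, it takes each value, including $\infty$, at most $Cr^2$ times in $D(0,r)$
for large $r$. Here $C$ depends only on $\tau$. So $\Psi$ takes every value only finitely many
times. By Picard's theorem, $\Psi$ is rational.

Finally, by Lemma~\ref{lem:good} and \eqref{eq:monotone}, $\chi$ takes infinitely many
different values at nodes where $U\ne0$. These values are real, and $\Psi$ is real at each of
them. Therefore $\Psi=\Psi^*$.
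\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Lemma~\ref{lem:negative}. Suppose that they hold. If
$\Lambda$ is not resonant, Theorem~\ref{thm:order}(1) applies, because Fock functions have
order at most $2<\rho$.

Let $\Lambda$ be resonant with $\kappa\sin\theta\le1$, and suppose that $\Lambda^+$ does not
do Gabor phase retrieval. Take $U,V\in F^2(\bbC)$ from Lemma~\ref{lem:real}. By
Theorem~\ref{thm:resonant}, $V/U=\Psi_2(\chi)/\Psi_1(\chi)$ for coprime real polynomials
$\Psi_1,\Psi_2$. They are not both constant, since $U,V$ are independent over $\bbR$. The
function $H=U/\Psi_1(\chi)=V/\Psi_2(\chi)$ is entire and not identically zero. Since
$|\Psi_1(w)|+|\Psi_2(w)|\ge c(1+|w|)$, both $H$ and $H\chi$ belong to $F^2(\bbC)$.

Rotate the plane so that $P_0(z)=\alpha z^2$, where $\alpha=\pi/(\kappa\sin\theta)\ge\pi$.
Write $z=x+iy$ and put $G=He^{P_0/2}$. The pointwise bounds for the Fock functions
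$Ge^{\pm P_0/2}$ give
\[
 |G(z)|\le Ce^{\pi\min\{x^2,y^2\}} .
\]
For $0<\delta<\pi/4$, the function $G(z)\exp(\frac{i\pi}2z^2\tan\delta)$ is thus bounded by $C$
on the rays $\arg z=\delta$ and $\arg z=\pi/2-\delta$. The angle between them is less than
$\pi/2$, so the Phragm\'en--Lindel\"of principle gives the same bound inside. Letting
$\delta\to0$, we find that $G$ is bounded in the first quadrant. The other quadrants are
treated alike. Hence $G$ is a nonzero constant, and $e^{P_0/2}\in F^2(\bbC)$. This is
impossible, since
\[
 |e^{P_0/2}|^2e^{-\pi|z|^2}=e^{(\alpha-\pi)x^2-(\alpha+\pi)y^2}
\]
is not integrable.
\end{proof}

\section{Gabor phase retrieval on other product sets}\label{sec:other}

Theorem~\ref{thm:main} and the proof of Lemma~\ref{lem:negative} show that, for $\rho>2$,
a power lattice fails only if $e^P$ is real on it for a nonconstant polynomial $P$ of degree at
most two. One might expect the same of every Cartesian product whose counting function grows
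like a power greater than two. This is false.

\begin{proposition}
There is a set $X\times Y$, with between $cR^3$ and $CR^3$ points in $D(0,R)$ for large $R$,
which does not do Gabor phase retrieval, although $e^P$ is not real on $X+iY$ for any
nonconstant polynomial $P$ of degree at most two.
\end{proposition}

\begin{proof}
Let $Y=2\bbZ\cup\{2\sqrt2\}$ and $w=e^{\pi(z-i\sqrt2)}$. The Fock functions
\[
 U=e^{-i\pi z^2/8}(1-iw),\qquad V=e^{i\pi z^2/8}(1+iw)
\]
are linearly independent. For $z=x+iy$ with $y\in Y$, we have $y^2/4\in\bbZ$ and
$\Re w=e^{\pi x}\cos(\pi\sqrt2)$. Hence
\[
 V\overline U=\pm2e^{\pi x}e^{i\pi x^2/4}\bigl(i\cos(\pi\sqrt2)-\sinh\pi x\bigr).
\]
This is real when $\tan(\pi x^2/4)=\cos(\pi\sqrt2)/\sinh\pi x$. For each large integer $k$, the
equation has a solution $\xi_k=2\sqrt{k+\epsilon_k}$ with $0\ne\epsilon_k\to0$. Let $X$ be the
set of these solutions. The counting bounds are clear, and $X\times Y$ fails by
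Lemma~\ref{lem:real}.

Suppose that $\pi^{-1}\Im P=c_1(x^2-y^2)+c_2xy+c_3x+c_4y+c_5$ takes integer values on
$X\times Y$. Comparing the rows $y=0$ and $y=2$ gives $2c_2(\xi_{k+1}-\xi_k)\in\bbZ$, so $c_2=0$.
On the row $y=0$, the differences of consecutive values are integers tending to $4c_1$. They are
eventually equal to $4c_1$, so $4c_1\epsilon_k+c_3\xi_k$ is eventually constant. This forces
$c_3=0$ and then $c_1=0$. Finally, $2c_4$ and $2\sqrt2c_4$ are both integers, so $c_4=0$ and $P$
is constant.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 6.1]{CLS} uses nothing about the planar factors except whether they do
Gabor phase retrieval. It shows that $\Lambda_1\times\cdots\times\Lambda_d$, with $\Lambda_l$ in
the $(t_l,\xi_l)$-plane, does Gabor phase retrieval on $L^2(\bbR^d)$ if and only if each factor
does so on $L^2(\bbR)$. Theorems~\ref{thm:main} and~\ref{thm:critical} thus apply factor by
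factor. In particular, for small $a$, the set $(a\bbZ^{3/4}\times a\bbZ^{3/2})^d$ does Gabor
phase retrieval in every dimension $d$, and it has $O(R^{2d})$ points within distance $R$ of
the origin.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW}
R.~Alaifari and M.~Wellershoff.
\newblock Phase retrieval from sampled Gabor transform magnitudes: counterexamples.
\newblock {\em J. Fourier Anal. Appl.}, 28(1):Paper No. 9, 2022.

\bibitem{CLS}
T.~Chen, H.~Lu, and W.~Sun.
\newblock Sampling density for Gabor phase retrieval.
\newblock arXiv:2511.13500.

\bibitem{DGLT}
J.~de Dios Pont, J.~Greilhuber, L.~Liehr, and M.~A. Taylor.
\newblock Phase retrieval from a uniformly discrete point set.
\newblock arXiv:2609.28341, 2026.

\bibitem{G}
K.~Gr\"ochenig.
\newblock {\em Foundations of time-frequency analysis}.
\newblock Birkh\"auser, Boston, 2001.

\bibitem{GL}
P.~Grohs and L.~Liehr.
\newblock Phaseless sampling on square-root lattices.
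\newblock {\em Found. Comput. Math.}, 25(2):351--374, 2025.

\bibitem{GLR}
P.~Grohs, L.~Liehr, and M.~Rathmair.
\newblock Phase retrieval in Fock space and perturbation of Liouville sets.
\newblock {\em Rev. Mat. Iberoam.}, 41(3):969--1008, 2025.

\bibitem{H}
W.~K. Hayman.
\newblock {\em Meromorphic functions}.
\newblock Clarendon Press, Oxford, 1964.

\bibitem{J}
P.~Jaming.
\newblock Uniqueness results in an extension of Pauli's phase retrieval problem.
\newblock {\em Appl. Comput. Harmon. Anal.}, 37(3):413--441, 2014.

\bibitem{K}
A.~Ya. Khinchin.
\newblock {\em Continued fractions}.
\newblock University of Chicago Press, Chicago, 1964.

\bibitem{Levin}
B.~Ya. Levin.
\newblock {\em Distribution of zeros of entire functions}.
\newblock American Mathematical Society, Providence, RI, revised edition, 1980.

\bibitem{L}
L.~Liehr.
\newblock Arithmetic progressions and holomorphic phase retrieval.
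\newblock {\em Bull. Lond. Math. Soc.}, 56(11):3316--3330, 2024.

\bibitem{Stein}
E.~M. Stein.
\newblock {\em Singular integrals and differentiability properties of functions}.
\newblock Princeton University Press, Princeton, NJ, 1970.

\bibitem{SZ}
W.~Sun and M.~Zhou.
\newblock Sampling density for multi-window STFT phase retrieval.
\newblock arXiv:2611.04877, 2026.

\bibitem{W}
M.~Wellershoff.
\newblock Phase retrieval of entire functions and its implications for Gabor phase retrieval.
\newblock {\em J. Funct. Anal.}, 286(11):Paper No. 110403, 2024.

\end{thebibliography}
\end{document}
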